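\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\glog}{\Lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\Sa}{S_{\rm add}}

\begin{document}

\title{Entropies for complex systems: which distributions have a thermodynamics?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Thurner and Hanel assigned to every monotonic distribution an entropy that reproduces it through the maximum entropy principle. Their second law concerns the system on its own. We solve the same inverse problem when, as in Kelvin's statement of the law, the system may be coupled to a machine that is restored at the end. An entropy, of whatever functional form, exists if and only if the derivative of the generalized logarithm is a positive superposition of the powers $x^{\alpha-2}$, $\alpha>0$. In all other cases we construct a finite machine that extracts work. We then find the only possible \emph{additive} entropy for a given distribution. When finite, it reproduces the distribution if only exponents $\alpha\le1$ occur, and this bound is sharp. Finally we allow the shape of the distribution to vary with temperature, and again give an exact criterion and an explicit entropy. Power laws of Tsallis and Kaniadakis type obey Kelvin's law. Stretched exponential and log-normal tails never do.
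\end{abstract}

\section{Introduction}

When a measured distribution $B(\ep)$ is not exponential in the energy, one may ask which entropy it maximizes. Thurner and Hanel \cite{TH,HT} answered with the generalized-generalized entropy
\begin{equation}
 S_{GG}[p]=-\int d\Gamma\int_0^{p(\Gamma)}dx\,\glog(x)\quad, \label{sgg}
\end{equation}
where the generalized logarithm $\glog$ inverts the distribution function. The same functional appears in \cite{abe,naudts}. It gives $\partial S/\partial U=\beta$ and a Clausius inequality for relaxation towards $B$ \cite{TH,AT}, and entropies of this trace form have recently been fitted to histograms \cite{DCL}. In \cite{TH} these properties are taken to show that any monotonic distribution has a consistent thermodynamics.

Three points are left open. First, the second law also covers processes in which a working body takes part and is then restored. Second, $S_{GG}$ does not add up over independent systems. Under regularity assumptions, the only trace-form entropy with any composition rule is that of Tsallis \cite{ET}. Third, one function $\glog$ must serve at all temperatures, whereas measured shapes may drift.

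The first point is tied to the theory of passive states, where two extreme cases are understood. Without a machine, every decreasing distribution is passive, i.e.\ yields no work \cite{PW,lenard}. If a machine may stay correlated with the system, or many copies may be processed jointly, only Gibbs states and ground states are \cite{PW,lenard,SJO,wilming}. Between these lies the machine that is restored completely, with no correlations left. Transitions of this kind between finite distributions are governed by R\'enyi entropies \cite{JP,klimesh,turgut,brandao}. To our knowledge, the distributions that yield no work in this setting have not been determined.

Our aim is to determine them, to show that they are exactly the distributions that have an entropy, and to use this to treat the other two points. No functional form of the entropy is assumed.

\section{An entropy for every distribution?}

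Let the Hamiltonian $H\ge0$ have a density of states $\omega(\ep)$ that is continuous and positive for $\ep>0$. The volume $\Omega(E)=\int_0^E\omega\,d\ep$ is finite for each $E$ and tends to infinity. A \emph{state} is a bounded probability density $p$ on phase space with finite energy $U[p]=\int d\Gamma\,Hp$.

The measured state is $B=B(H)$. We take $B(\ep)$ continuous and non-increasing, with a continuous negative derivative wherever $\ep>0$ and $B(\ep)>0$. A cut-off is allowed. Put $b=B(0)$. For a given $\beta>0$ the generalized logarithm is defined on $(0,b]$ by
\begin{equation}
 \glog(B(\ep))=-\beta\ep\quad. \label{deflog}
\end{equation}
The normalization constant of \cite{TH} has been absorbed in $\glog$, which only shifts $S_{GG}$. Values $x>b$ are not observed, and there $\glog$ may be continued in any non-decreasing way, the value $+\infty$ included. Throughout, $S_{GG}[B]$ is assumed finite.

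The maximum entropy property found in \cite{TH} is the inequality
\begin{equation}
 K[p]\equiv\int d\Gamma\int_B^p dx\,\big(\glog(x)+\beta H\big)
 =\beta\big(U[p]-U[B]\big)-\big(S_{GG}[p]-S_{GG}[B]\big)\ge0\quad. \label{K}
\end{equation}
It holds because $\glog(x)+\beta H$ has the sign of $x-B$. Equality requires $p=B$.

\subsection{A problem}

We model adiabatic processes by \emph{mixings}, i.e.\ Markov kernels that leave the volume invariant. Liouville flows, random choices among them, and coarse graining are of this type. One example, $A_E$, replaces a density on the region $H\le E$ by its average there.

A \emph{machine} is a finite set of states, each of unit volume, with a distribution $c$. We write $p\to\tilde p$, and speak of a \emph{cycle}, if for some machine a mixing of the joint system takes $p\otimes c$ to $\tilde p\otimes c$. The work delivered is $U[p]-U[\tilde p]$. Kelvin's law for the state $B$ reads
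\begin{equation}
 B\to p\quad\Longrightarrow\quad U[p]\ge U[B]\quad. \label{kelvin}
\end{equation}
Equation (\ref{K}) does not imply this, since $S_{GG}[p\otimes c]$ is not determined by $S_{GG}[p]$ and $c$. We now build a family of cycles to see what Eq.~(\ref{kelvin}) demands. The tool is the function
\begin{equation}
 m_p(u)=\int d\Gamma\,\min(p,u)=\int_0^u dx\,{\rm vol}\{p>x\}\quad,\qquad
 m_{p\otimes c}(u)=\sum_j c_j\,m_p(u/c_j)\quad. \label{m}
\end{equation}

{\it The final state.} Let $w(t)$ be smooth, with compact support in $t>-\ln b$, and set $D(u)=u\,w(-\ln u)$. Then $D$ is supported in some $[u_1,u_2]\subset(0,b)$. The function $V(u)={\rm vol}\{B>u\}=\Omega(-\glog(u)/\beta)$ has a continuous negative derivative on $(0,b)$. Hence $V_\lambda=V+\lambda D'$ is still strictly decreasing for small $\lambda>0$. Define $p_\lambda\le b$ by its level sets, $\{p_\lambda>u\}=\{\Omega(H)<V_\lambda(u)\}$. They have volume $V_\lambda(u)$, so that
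\begin{equation}
 m_{p_\lambda}=m_B+\lambda D\quad. \label{ml}
\end{equation}
In particular $p_\lambda$ is normalized. It equals $B$ outside the region $u_1\le B\le u_2$.

With $\Phi(v)=\int_0^v\Omega^{-1}(v')\,dv'$, the energy is $U[p_\lambda]=\int_0^b\Phi(V_\lambda(u))\,du$. Using $\Phi'(V)=-\glog/\beta$ and integrating by parts, we get
\begin{equation}
 \beta\,\frac{dU[p_\lambda]}{d\lambda}\Big|_{\lambda=0}=\int du\,\glog'(u)D(u)=\int dt\,g(t)w(t)\quad,\qquad
 g(t)\equiv e^{-2t}\glog'(e^{-t})\quad. \label{dU}
\end{equation}

{\it The machine.} Let $P(z)=\sum_k a_kz^k$ be a polynomial that is positive on $[0,\infty)$. By P\'olya's theorem \cite[Sec.~2.24]{HLP} there is an $N$ such that all coefficients $e_n$ of $(1+z)^NP(z)$ are non-negative. (Building catalysts from positive polynomials is an idea of Turgut \cite{turgut}.) Take $h>0$, a smooth $\varphi\ge0$ with compact support in $t>-\ln b$, and
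\begin{equation}
 w(t)=\sum_k a_k\,\varphi(t-kh)\quad.
\end{equation}
The machine consists of $N$ independent bits, each with odds $1:e^{-h}$. It has $\binom Nk$ states of probability $Ce^{-kh}$, where $C=(1+e^{-h})^{-N}$. Equations (\ref{m}) and (\ref{ml}) give
\begin{equation}
 m_{p_\lambda\otimes c}(u)-m_{B\otimes c}(u)
 =\lambda u\sum_k\binom Nk w\Big(\ln\frac Cu-kh\Big)
 =\lambda u\sum_n e_n\,\varphi\Big(\ln\frac Cu-nh\Big)\ge0\quad. \label{maj}
\end{equation}

{\it The mixing.} The densities $F=B\otimes c$ and $\tilde F=p_\lambda\otimes c$ agree outside a set $Y$ of finite volume. Let $\xi$ and $\tilde\xi$ be distributed as their values at a uniformly random point of $Y$. These bounded variables have equal means, and ${\rm E}\min(\xi,u)\le{\rm E}\min(\tilde\xi,u)$ for all $u$ by Eq.~(\ref{maj}). Strassen's theorem \cite{strassen} states that two such variables can be coupled with ${\rm E}[\xi\,|\,\tilde\xi]=\tilde\xi$.

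Given the pair, draw $y$ and $\tilde y$ independently from the uniform measure on $Y$, conditioned on $F(y)=\xi$ and on $\tilde F(\tilde y)=\tilde\xi$ respectively. Both points are uniformly distributed, so the transition from $y$ to $\tilde y$ preserves volume. It takes $F$ to ${\rm E}[F(y)\,|\,\tilde y]=\tilde F(\tilde y)$. Extended by the identity outside $Y$, it shows that $B\to p_\lambda$.

If Kelvin's law holds, the derivative in Eq.~(\ref{dU}) cannot be negative. As $\varphi$ is arbitrary and $g$ is continuous,
\begin{equation}
 \sum_k a_k\,g(t+kh)\ge0\qquad\mbox{for all }t>-\ln b,\ h>0,\mbox{ and all }P>0\mbox{ on }[0,\infty)\quad. \label{test}
\end{equation}
Monotonicity of $B$, the condition used in \cite{TH}, is only the case $P=1$. Whenever another of these inequalities fails, the cycle above delivers work, and by Eq.~(\ref{K}) it lowers $S_{GG}$.

\subsection{Solving the problem}

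One might hope to repair this with a different entropy. The following statement shows that this is impossible, and that Eq.~(\ref{test}) is the only obstruction.

\medskip\noindent{\it Result 1. The following are equivalent.
\begin{itemize}
\item[(a)] There is a functional $S$ on states that never decreases in a cycle, and whose unique maximum among the states of energy $U[B]$ is $B$.
\item[(b)] $B$ obeys Kelvin's law, Eq.~(\ref{kelvin}).
\item[(c)] There is a positive measure $\nu$ on $0<\alpha<\infty$, necessarily unique, with
\begin{equation}
 \glog'(x)=\int d\nu(\alpha)\,x^{\alpha-2}\quad,\qquad 0<x<b\quad. \label{crit}
\end{equation}
\item[(d)] With a suitable continuation of $\glog$, the entropy $S_{GG}$ never decreases in a cycle, whatever the initial state.
\end{itemize}}

We begin with (a)$\Rightarrow$(b). Suppose $B\to p$ and $U[p]<U[B]$. Since $\Omega(E)\to\infty$, also $U[A_Ep]\to\infty$. So for some $E$ and $0<\theta<1$ the state $\tilde p=(1-\theta)p+\theta A_Ep$ has energy $U[B]$, and $B\to\tilde p$. A mixing cannot raise the integral of the squared density, and this integral factorizes on products. With strict convexity this gives $\int\tilde p^{\,2}<\int p^2\le\int B^2$. Thus $\tilde p\ne B$ although $S[\tilde p]\ge S[B]$, contrary to (a).

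For (b)$\Rightarrow$(c), insert $P(z)=(\sum_j r_jz^j)^2+\delta$ in Eq.~(\ref{test}) and let $\delta\downarrow0$. This gives $\sum_{j,k}r_jr_k\,g(t+(j+k)h)\ge0$. Any finite set of points $t_j>-\frac12\ln b$ can be approximated by points of a progression $t/2+kh$. By continuity,
\begin{equation}
 \sum_{j,k}r_jr_k\,g(t_j+t_k)\ge0\qquad\mbox{for all real }r_j\quad.
\end{equation}
The Bernstein--Widder theorem \cite{widder} states that a continuous function on an open interval with this property has the form $g(t)=\int e^{-\alpha t}d\nu(\alpha)$, with a unique positive measure $\nu$ on the real line. This is Eq.~(\ref{crit}), except for the range of $\alpha$.

If $\nu$ had weight on $\alpha\le0$, then $\glog'(u)\ge{\rm const}/u^2$ near $u=0$. But $m_B(u)\ge uV(b/2)$ for $u<b/2$, so $S_{GG}[B]=\int_0^b\glog'(u)\,m_B(u)\,du$ would diverge. Hence $\nu$ lives on $\alpha>0$.

For (c)$\Rightarrow$(d) we use the R\'enyi entropies
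\begin{equation}
 R_\alpha[p]=\frac{\ln Z_\alpha[p]}{1-\alpha}\quad,\qquad Z_\alpha[p]=\int d\Gamma\,p^\alpha\quad,
\end{equation}
with $R_1=-\int p\ln p$, $R_0=\ln{\rm vol}\{p>0\}$ and $R_\infty=-\ln\sup p$. A mixing $M$ obeys $M\min(p,u)\le\min(Mp,u)$, so it cannot lower $m_p$, and it cannot raise $\sup p$. For $a\ge\sup p$,
\begin{equation}
 \int_0^a du\,u^{\alpha-2}m_p(u)=\frac{Z_\alpha[p]-\alpha a^{\alpha-1}}{\alpha(1-\alpha)}\quad,
\end{equation}
where the right side reads $1+\ln a+R_1[p]$ at $\alpha=1$. So no $R_\alpha$ decreases under mixing. Each $R_\alpha$ is additive on products and finite for machines, and therefore none decreases in a cycle.

Now continue $\glog$ to all $x>0$ by $\glog(x)=\int d\nu\,(x^{\alpha-1}-b^{\alpha-1})/(\alpha-1)$. Then Eq.~(\ref{sgg}) becomes a mixture of Tsallis entropies,
\begin{equation}
 S_{GG}[p]=\int d\nu(\alpha)\,T_\alpha[p]\quad,\qquad
 T_\alpha[p]=\frac{Z_\alpha[p]-\alpha b^{\alpha-1}}{\alpha(1-\alpha)}\quad, \label{mix}
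\end{equation}
with $T_1=1+\ln b+R_1$. To justify the exchange of integrals, split the $x$ integral at $b$. Each part has a fixed sign, and the positive part is finite by Eq.~(\ref{K}), applied with the continuation $\glog=0$. Since $T_\alpha$ is an increasing function of $R_\alpha$, (d) follows.

Finally, (d)$\Rightarrow$(a) is Eq.~(\ref{K}). This completes the proof.

Note that Result 1 covers all composable entropies. Suppose $S$ does not decrease under mixing, and $S[p\otimes c]$ is a function of $S[p]$ and $S[c]$ that strictly increases with $S[p]$. Then $S$ does not decrease in cycles. It can therefore single out $B$ only if Eq.~(\ref{crit}) holds.

\section{Thermodynamics beyond the trace form}

\subsection{Independent systems}

Consider functionals $S$ of bounded densities on arbitrary phase spaces, finite sets and products included. They may equal $+\infty$, but are finite when the support has finite volume. We call $S$ an \emph{additive entropy} if
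\begin{itemize}
\item[(A1)] $m_p\le m_{\tilde p}$ implies $S[p]\le S[\tilde p]$;
\item[(A2)] $S[p\otimes\tilde p]=S[p]+S[\tilde p]$;
\item[(A3)] $S[p]=\lim_n S[p_n]$, where $p_n$ is $p$ restricted to $\{p>1/n\}$ and normalized.
\end{itemize}
As in \cite{TH}, the variational principle is the maximization of $S-\beta U$. We say that $S$ \emph{reproduces} $B$ if $S[B]$ is finite and $B$ maximizes $S-\beta U$ over all states. When Eq.~(\ref{crit}) holds, define
\begin{equation}
 \Sa[p]=\int d\mu(\alpha)\,R_\alpha[p]\quad,\qquad d\mu(\alpha)=\frac{Z_\alpha[B]}{\alpha}\,d\nu(\alpha)\quad. \label{sadd}
\end{equation}
The weights are fixed by the measurement and are not varied with $p$. Their total is finite,
\begin{equation}
 \int d\mu=\int d\Gamma\int_0^Bdx\,x\glog'(x)=S_{GG}[B]-\beta U[B]\quad.
\end{equation}
The middle expression is the correction term $\eta[B]$ of \cite{TH}. It now plays the role of Boltzmann's constant, since $\Sa=\eta[B]\ln W$ for $W$ equally likely states.

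\medskip\noindent{\it Result 2.
(i) If an additive entropy reproduces $B$, then Eq.~(\ref{crit}) holds and the entropy is $\Sa$.

(ii) If Eq.~(\ref{crit}) holds with $\nu$ concentrated on $\alpha\le1$, and $\Sa[B]$ is finite, then $\Sa$ is a concave additive entropy and $B$ is the unique maximum of $\Sa-\beta U$.

(iii) Suppose Eq.~(\ref{crit}) holds, its integral converges for all $x>0$, and $\nu$ has weight on $\alpha>1$. Then there is a system with the same $\glog'$ whose distribution no additive entropy reproduces.}
\medskip

{\it The form of additive entropies.} We use the following theorem \cite{MPST,GT}, stated in this form in \cite[Sec.~II]{RHT}. A non-negative function of finite distributions that is additive, invariant under relabeling and under adding empty states, and non-decreasing under doubly stochastic maps, equals
\begin{equation}
 S=\int_{[0,\infty]}d\rho(\alpha)\,R_\alpha \label{rep}
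\end{equation}
for a finite positive measure $\rho$. We first extend this formula to densities.

On uniform densities of volume $v$, conditions (A1) and (A2) force $S=|\rho|\ln v$, where $|\rho|$ is the total weight. Hence Eq.~(\ref{rep}) holds for step densities with finitely many cells of equal volume, which are products of a finite and a uniform distribution.

Next let $p$ have support of finite volume, let $p^*$ be its decreasing rearrangement, and put $L_p(v)=\int_0^vp^*$. Recall that $m_p\le m_{\tilde p}$ is equivalent to $L_p\ge L_{\tilde p}$. Let $\bar p$ be the average of $p^*$ over cells of length $\delta$. For fixed $\theta<1$ and small $\delta$,
\begin{equation}
 L_{\bar p}(v)\le L_p(v)\le L_{\bar p}(v/\theta)\quad.
\end{equation}
The first inequality is concavity. The second holds for $v/\theta\ge v+\delta$ because a grid point lies between $v$ and $v/\theta$. Otherwise $v/\theta<\delta/(1-\theta)$, and on this short range $\bar p\ge\theta\sup p$. Both sides of Eq.~(\ref{rep}), evaluated at $p$, thus lie between $S[\bar p]+|\rho|\ln\theta$ and $S[\bar p]$. Letting $\theta\to1$ shows that they agree.

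For general $p$ the curves $L_{p_n}$ decrease with $n$, so $R_\alpha[p_n]$ increases to $R_\alpha[p]$. Now (A3) and monotone convergence give Eq.~(\ref{rep}). Conversely, every functional (\ref{rep}) obeys (A1)--(A3).

{\it Proof of (i).} There are states with $R_0=\infty$, so $\rho$ has no weight at $\alpha=0$. The mixing $A_E$ lowers the maximum of $B$ by some $\delta>0$. It raises $R_\infty$ by at least $\delta/b$, lowers no $R_\alpha$, and costs at most the energy $E\Omega(E)\delta$. Hence $\rho(\{\infty\})\le b\beta E\Omega(E)$, which tends to zero with $E$. Also, $Z_\alpha\equiv Z_\alpha[B]$ is finite for $\rho$-almost all $\alpha$, because $S[B]$ is finite.

Now vary $p=B(1+\lambda f)$. Here $f$ is a bounded function of $B$ with $\int Bf=0$ that vanishes unless $B$ lies in some $[u_1,u_2]\subset(0,b)$. Write $s=\alpha-1$, and let $\langle\cdot\rangle_\alpha$ be the average with weight $B^\alpha/Z_\alpha$. Then
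\begin{equation}
 R_\alpha[p]-R_\alpha[B]=-\lambda\,\frac\alpha s\langle f\rangle_\alpha
 +\frac{\lambda^2\alpha}2\Big(\frac\alpha s\langle f\rangle_\alpha^2-\langle f^2\rangle_\alpha\Big)+O(\lambda^3)\quad, \label{var}
\end{equation}
where $\alpha=1$ is understood as the limit from above.

The remainder is uniform in $\alpha$. Indeed, the left side is $-s^{-1}\ln(1+sy)$ with $y=\int(p^\alpha-B^\alpha)/(sZ_\alpha)$. The integral extends over a finite volume and vanishes at $s=0$. Moreover $Z_\alpha\ge V(u_3)u_3^\alpha$ for any $u_2<u_3<b$. So $y$ and $sy$ are analytic and $O(|\lambda|)$ on a small complex disc, uniformly in $\alpha$, and Cauchy's estimate applies.

We may therefore integrate Eq.~(\ref{var}) over $\rho$. For fixed $u_0\in(0,b)$, the vanishing of the first variation of $S-\beta U$ reads
\begin{equation}
 \int d\Gamma\,Bf\,\Big[\beta H+\int d\rho(\alpha)\,\frac{\alpha}{Z_\alpha}\,\frac{B^s-u_0^s}{s}\Big]=0\quad.
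\end{equation}
By the lower bound on $Z_\alpha$, the inner integral and its derivative in $B$ converge locally uniformly on $(0,b)$. As $f$ is arbitrary, the bracket is constant there. Using Eq.~(\ref{deflog}) and differentiating gives Eq.~(\ref{crit}) with $d\nu=\alpha\,d\rho/Z_\alpha$. Since $\nu$ is unique, $\rho=\mu$.

{\it Proof of (ii).} For $\alpha\le1$ each $R_\alpha$ is concave, and $\ln y\le y-1$ gives
\begin{equation}
 R_\alpha[p]-R_\alpha[B]\le\frac{\alpha}{Z_\alpha[B]}\big(T_\alpha[p]-T_\alpha[B]\big)\quad,
\end{equation}
with equality at $\alpha=1$. Integrating over $\mu$ and using Eqs.~(\ref{mix}) and (\ref{K}), we obtain
\begin{equation}
 \Sa[p]-\Sa[B]\le S_{GG}[p]-S_{GG}[B]=\beta\big(U[p]-U[B]\big)-K[p]\quad. \label{clausius}
\end{equation}
This proves (ii). It also contains the Clausius inequality for relaxation from any state to $B$. By additivity, no cycle can take $n$ independent copies of $B$ to independent states of lower total energy.

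{\it Proof of (iii).} Continue $\glog$ as in Eq.~(\ref{mix}) and fix $X>\max(3,b)$. Define $\hat B(\ep)$ by $\glog(\hat B)=\glog(2X)-\beta\ep$, with $\hat B=0$ where there is no solution. Its tail is that of $B$, shifted in energy. Let $\omega_0$ be positive and continuous on $[0,\infty)$, and equal to the correspondingly shifted $\omega$ at large energies.

As density of states take $\delta\,\omega_0$ plus two continuous bumps of width $\delta$, at the energies where $\hat B=1$ and $\hat B=X$. Each bump carries half of the remaining probability. This system meets all our assumptions. Let $f=1$ where $X/2\le\hat B\le3X/2$, let $f=-a$ where $1/2\le\hat B\le3/2$, and let $f=0$ elsewhere. The condition $\int\hat Bf=0$ fixes $a$, and $a\to1$ as $\delta\to0$.

By (i), the only candidate is Eq.~(\ref{sadd}) built from $\hat B$. By Eq.~(\ref{var}) its second variation is
\begin{equation}
 \int d\nu\,Z_\alpha[\hat B]\Big(\frac\alpha s\langle f\rangle_\alpha^2-\langle f^2\rangle_\alpha\Big)
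 \ \longrightarrow\
 \int d\nu\,\Big[\frac{(X^s-1)^2}{2s(X^s+1)}-\frac{2X^s}{X^s+1}\Big] \label{second}
\end{equation}
as $\delta\to0$. The limit follows by dominated convergence. For $|s|\le1$ we have $|\int\hat B^\alpha f|\le{\rm const}\,|s|$, and $Z_\alpha[\hat B]$ is bounded away from zero. For $s>1$ the Cauchy--Schwarz inequality bounds the integrand by ${\rm const}\,(2X)^s$. The resulting bounds are integrable because $\glog'(1)$ and $\glog'(2X)$ are finite.

On the right of Eq.~(\ref{second}) the integrand is at least $-2-\frac12\ln X$ for all $s$. On compact subsets of $s>0$ it grows like a power of $X$. The integral is thus positive for large $X$. For small $\delta$, therefore, $\hat B$ is not even a local maximum of $\Sa-\beta U$.

\subsection{Changing the temperature}

Suppose a distribution $B_\beta$ of the type considered so far is measured for each $\beta$ in a bounded interval $J\subset(0,\infty)$. Each has its own logarithm $\glog_\beta$, its own entropy $S_\beta$ from Eq.~(\ref{sgg}), and its own $K_\beta$. We assume only that the $B_\beta$ are distinct, and that $B_\beta(\ep)$ and $U(\beta)=U[B_\beta]$ are continuous in $\beta$. A temperature dependent $S_\beta$ is not a function of the state alone, so we need one functional for the whole family.

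\medskip\noindent{\it Result 3. There is a functional $S$, independent of $\beta$ and finite on the family, such that each $B_\beta$ is the unique maximum of $S-\beta U$, if and only if $U(\beta)$ is strictly decreasing. It can be chosen never to decrease in a cycle if and only if, in addition, every $\glog_\beta$ obeys Eq.~(\ref{crit}). In both cases one may take
\begin{equation}
 S[p]=\sup_{\beta'\in J}\Big\{\sigma(\beta')+\frac{\beta_{\max}}{\beta'}\min\big(0,\,S_{\beta'}[p]-S_{\beta'}[B_{\beta'}]\big)\Big\}\quad, \label{env}
\end{equation}
where $\sigma(\beta)=\int^\beta\beta'\,dU(\beta')$ and $\beta_{\max}=\sup J$. Along the family, $dS=\beta\,dU$.}
\medskip

For necessity, compare $B_\beta$ and $B_{\beta'}$ in both variational problems and add the two strict inequalities. This gives $(\beta-\beta')(U(\beta)-U(\beta'))<0$. The further condition follows from Result 1.

For sufficiency, note that $\beta_{\max}\min(0,y)\le\beta y$ for all $y$ and all $\beta\in J$. With Eq.~(\ref{K}), the expression in braces in Eq.~(\ref{env}) therefore obeys
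\begin{equation}
 \{\cdots\}-\beta U[p]\le\sigma(\beta)-\beta U(\beta)+\int_\beta^{\beta'}(\beta''-\beta)\,dU(\beta'')-\frac\beta{\beta'}K_{\beta'}[p]\quad. \label{envb}
\end{equation}
The last two terms are non-positive. For $p=B_\beta$ and $\beta'=\beta$ the braces equal $\sigma(\beta)$. Hence $B_\beta$ is a maximum and $S[B_\beta]=\sigma(\beta)$, which gives $dS=\beta\,dU$.

Let $p$ be any maximum. The integral in Eq.~(\ref{envb}) decreases strictly as $\beta'$ moves away from $\beta$. So there is a sequence $\beta_n\to\beta$ with $K_{\beta_n}[p]\to0$. Replacing $\glog_{\beta'}$ by $\min(\glog_{\beta'},0)$ can only lower $K_{\beta'}$. The truncated logarithm equals $-\beta'$ times the length of $\{\ep:B_{\beta'}(\ep)>x\}$, which is continuous in $\beta'$ for each $x>0$. Fatou's lemma, applied to the double integral in Eq.~(\ref{K}), shows that the truncated $K_\beta[p]$ vanishes. Thus $p=B_\beta$.

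Lastly, Eq.~(\ref{env}) is non-decreasing in each $S_{\beta'}[p]$. If every $\glog_{\beta'}$ obeys Eq.~(\ref{crit}) and is continued as in Eq.~(\ref{mix}), then $S$ inherits property (d). This completes the proof.

The case treated in \cite{TH} is that all $\glog_\beta$ differ by constants. We may then take $\sigma(\beta)=S_{GG}[B_\beta]$. The braces are at most $S_{GG}[p]$, with equality when $\sigma(\beta')=S_{GG}[p]$. So Eq.~(\ref{env}) returns $S_{GG}$ on the whole measured range of entropies.

\section{Classical examples}

{\it Example 1: Exponentials and $q$-exponentials.} For the Boltzmann distribution $\glog'=1/x$. Here $\nu$ and $\mu$ are the unit mass at $\alpha=1$, and $\Sa$ is the Gibbs entropy. For a $q$-exponential with $q<2$ we have $\glog'\propto x^{-q}$, a single mass at $\alpha=2-q$, so Kelvin's law holds. For $1\le q<2$ the additive entropy is $\eta[B]\,R_{2-q}$. For $q<1$, by Result 2(iii), there are systems in which $B$ does not maximize $S-\beta U$ for any additive entropy.

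{\it Example 2: Two exponents.} The $\kappa$-exponential of Kaniadakis \cite{kaniadakis}, $0<\kappa<1$, has masses at $\alpha=1\pm\kappa$. It obeys Kelvin's law although its entropy is not composable, and it falls under Result 2(iii). In contrast, take
\begin{equation}
 \beta\ep=a_1\ln(b/B)+a_2\big[(b/B)^r-1\big]\quad,\qquad a_1,a_2>0,\quad 0<r<1\quad.
\end{equation}
This describes an exponential core with a power-law tail, of the kind obtained from sums of Gibbs and Tsallis entropies \cite{SBT}. For every density of states that meets our assumptions, it has the concave additive entropy
\begin{equation}
 \Sa=a_1R_1+\frac{a_2\,r\,b^r}{1-r}\,Z_{1-r}[B]\;R_{1-r}\quad.
\end{equation}

{\it Example 3: Stretched exponentials.} Let $B=b\exp[-(\beta\ep)^{1/n}]$ with $n>1$, for which a trace-form entropy was given in \cite{AP}. Measuring $t$ from $-\ln b$, we have $g(t)\propto t^{n-1}e^{-t}$. Choose $P=1-z+z^2$, so that $(1+z)P=1+z^3$ and $N=1$. As $t\downarrow0$, the sum $g(t)-g(t+h)+g(t+2h)$ tends to a positive multiple of $2^{n-1}e^{-h}-1$. This violates Eq.~(\ref{test}) once $e^h>2^{n-1}$. A single biased bit, returned unchanged and uncorrelated, suffices to extract work.

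\section{Generalized distributions and their tails}

The criterion has consequences that can be read off the data directly. Define the local temperature $\Theta(\ep)=-B(\ep)/B'(\ep)$, and let $t=-\ln B$. Equations (\ref{deflog}) and (\ref{crit}) give
\begin{equation}
 \beta\Theta=\int d\nu\,e^{(1-\alpha)t}\quad,\qquad
 \frac{d\Theta}{d\ep}=\frac{d\ln\Theta}{dt}=\frac{\int d\nu\,(1-\alpha)\,e^{(1-\alpha)t}}{\int d\nu\,e^{(1-\alpha)t}}\quad.
\end{equation}
The $t$ derivative of the last ratio is a variance. Hence \emph{the local temperature must be a convex function of energy}. The $q$-exponentials, whose $\Theta$ is linear, are the borderline case.

As $t\to\infty$ the ratio increases to $1-\alpha_0$, where $\alpha_0$ is the lower end of the support of $\nu$. If $\alpha_0\ge1$, then $\Theta$ never increases, and $B$ decays at least exponentially. If $\alpha_0<1$, then $\ep=\int\Theta\,dt$ is unbounded and $\Theta/\ep\to1-\alpha_0$, so that
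\begin{equation}
 \lim_{\ep\to\infty}\frac{\ln B(\ep)}{\ln\ep}=-\frac1{1-\alpha_0}\quad.
\end{equation}
Kelvin's law thus admits no tail between an exponential and a power law. This excludes all stretched exponential and log-normal tails. It also excludes the truncated power laws $(1+\ep)^{-k}e^{-\ep}$, $k>0$, and mixtures of two different exponentials. For these, $\Theta$ is increasing and bounded, and so cannot be convex.

\section{Discussion}

We have kept the starting point of \cite{TH}, that the entropy should be deduced from the measured distribution, and have imposed the second law for cycles. The inverse problem then has a complete answer, Eq.~(\ref{crit}). Where it holds, $S_{GG}$ obeys the second law for all initial states and all finite machines, which goes beyond the relaxation inequality of \cite{TH,AT}. Where it fails, no entropy does. Such distributions can of course be observed, for instance in driven systems, but they store work that a cyclic machine can release.

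The uniqueness theorems of \cite{ET} concern entropies built from a single trace. Result 2 makes no such assumption. It gives exactly additive entropies for an infinite-dimensional class of distributions, and shows that the data leave no freedom in choosing them. Result 3 removes the rigid temperature dependence assumed in \cite{TH}. Its envelope is in the spirit of the constructions of utility functions from demand data \cite{afriat} and from level-dependent additive forms \cite{hanoch}.

Our statements concern classical systems with a continuous density of states. It is essential that the machine ends uncorrelated with the system, as \cite{SJO,wilming} show. If $\nu$ has weight on $\alpha>1$, Result 2 reduces the question of additivity for a particular system to a test of one explicit functional, but does not decide that test. The entropy of Eq.~(\ref{env}) is not claimed to be concave, additive or unique.

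\end{document}
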